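\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pt}{\partial_t}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\essliminf}{\operatornamewithlimits{ess\,lim\,inf}}

\title[Irregular obstacles: a short proof]{A Short Proof for Irregular
Parabolic Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lindqvist and Parviainen, the least supersolution of the
Evolutionary $p$-Laplace Equation above an irregular obstacle is the limit
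of variational solutions with time mollified obstacles. We derive it from
one comparison estimate.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns supersolutions of the Evolutionary $p$-Laplace Equation
\[
\pt u=\operatorname{div}(|\nabla u|^{p-2}\nabla u),\qquad p>2,
\]
that stay above an \textsf{obstacle} $\psi$ in a cylinder
$\Om_T=\Om\times(0,T)$. The obstacle may behave wildly in time. All we ask
is the
\begin{equation}\label{eq:assumption}
\begin{split}
\textsf{Assumption:}\quad&\psi\in L^p(0,T;W^{1,p}(\Om)),\\
&\spt\psi\Subset\Om_T,\quad 0\le\psi\le L.
\end{split}
\end{equation}
There are two candidates for a solution of the obstacle problem:
\begin{itemize}
\item \textsf{the least solution} $w^*$, the regularized infimum of the
weak supersolutions that majorize $\psi$ almost everywhere;
\item \textsf{the limit of the variational solutions} $u^\eps$, whose
obstacles are the time convolutions $\psi_\eps$.
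\end{itemize}
The main theorem of Lindqvist and Parviainen \cite{LP} says that they are
the same function. We give a short proof (Theorem~\ref{thm:main}).

The proof in \cite{LP} first develops a theory of $w^*$. It involves
Choquet's lemma, Poisson modifications, the continuity of weak solutions,
the identification and uniqueness of solutions for continuous obstacles,
and a boundary value problem that gives the global summability of
$\nabla w^*$. Then $u^\eps$ is compared, through a further approximation
in space, with a second family of variational solutions, whose obstacles
are $w^*_\eps$.

None of these steps is needed here. Take \emph{any} supersolution
$v\ge\psi$. Since $v_\eps\ge\psi_\eps$, the function $u^\eps$ does not
touch its obstacle where it exceeds $v_\eps$. This gives a direct estimate
of the excess, and a stationary barrier confines the estimate to a cylinder
where $\nabla v$ is summable by definition. Hence a limit of the $u^\eps$
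lies below every $v$. Being itself a supersolution above $\psi$, it is the
least one. Nothing has to be known about $w^*$ beforehand. We also prove
the required compactness. Apart from the existence of $u^\eps$, which the
statement presupposes, the only parabolic result we quote is Kuusi's
theorem on semicontinuous representatives, also used in \cite{LP}.

The error term $\A(\nabla v)_\eps-\A(\nabla v_\eps)$ in our estimate, and
the cancellation of time derivatives that produces it, come from
\cite[Section 4]{LP}, where they appear for an obstacle that is itself a
supersolution. Our contribution is a one-sided, local version that applies
to $u^\eps$ directly. For linear equations, minimal solutions with
irregular obstacles go back to \cite{MP} and \cite{Pi}. For continuous
obstacles see \cite{KKS}, and for the porous medium equation see \cite{AL}
and \cite{MS}.

The mode of convergence deserves a comment. The conclusion is written in
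\cite{LP} as $u^\eps\to w^*$, $\nabla u^\eps\to\nabla w^*$ almost
everywhere, and it is proved there after passing to subsequences. We prove
it in the same sense, together with the convergence of the whole family and
of its gradients in $L^r(\Om_T)$ for every $r<p$. Read without
subsequences, the assertion is false for the gradients. We show this in
Section~\ref{sec:special}, on which the proof of the theorem does not
depend.

\section{Preliminaries}

As in \cite{LP}, $\Om\subset\R^n$ is a bounded regular domain. We need only
that its boundary points are regular for the stationary $p$-Laplace
equation. The exterior ball condition used in \cite{LP} is more than enough
for this, see \cite[Chapter 6]{HKM}.

The symbol $\iint$ means integration over $\Om_T$, unless another set is
indicated. We write $q=p/(p-1)$ and
\[
V=L^p(0,T;W^{1,p}_0(\Om)),\quad \|f\|_V=\|\nabla f\|_{L^p(\Om_T)},\quad
\A(\xi)=|\xi|^{p-2}\xi .
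\]
The map $\A$ is continuous from $L^r$ to $L^{r/(p-1)}$ for
$p-1\le r<\infty$, and
\begin{equation}\label{eq:monotone}
(\A(\xi)-\A(\xi'))\cdot(\xi-\xi')\ge 2^{2-p}|\xi-\xi'|^p .
\end{equation}

\begin{defi}
We call $v\in L^p_{\mathrm{loc}}(0,T;W^{1,p}_{\mathrm{loc}}(\Om))$ a
\emph{weak supersolution} when
\begin{equation}\label{eq:super}
\iint\big(\A(\nabla v)\cdot\nabla\vp-v\,\pt\vp\big)\ge0
\quad\text{for all } 0\le\vp\in C_0^\infty(\Om_T).
\end{equation}
\end{defi}

The regularization of a function $v$ is
\[
v^*(x,t)=\essliminf_{(y,s)\to(x,t)}v(y,s).
\]
If $u\le v$ almost everywhere, then $u^*\le v^*$ everywhere.

\begin{theo}[Kuusi \cite{Ku}]\label{thm:kuusi}
A bounded weak supersolution $v$ satisfies $v=v^*$ almost everywhere.
\end{theo}

\begin{defi}
Let $\mathcal S_\psi$ consist of the weak supersolutions $v$ with $v=v^*$
everywhere and $v\ge\psi$ almost everywhere. Let $w$ be the pointwise
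infimum of $\mathcal S_\psi$. The \emph{least solution} is $w^*$.
\end{defi}

From now on, inequalities between functions hold almost everywhere, unless
we say otherwise. The subscripts $h$ and $\eps$ denote the convolution
\[
f_h(x,t)=\frac1h\int_0^t e^{(s-t)/h}f(x,s)\,ds ,
\]
see \cite{Na} and \cite{KL06}. It preserves order, commutes with $\nabla$,
and satisfies
\[
h\,\pt f_h=f-f_h,\qquad f_h(\cdot,0)=0 .
\]
On each space $L^r(G\times(0,T'))$, $1\le r<\infty$, it does not increase
the norm, and $f_h\to f$ as $h\to0$. We need a local form of the averaged
inequality used in \cite{KL06} and \cite{LP}.

\begin{lem}\label{lem:average}
Let $v\ge0$ be a weak supersolution.
\begin{enumerate}[(i)]
\item For $a>0$, the function $v\chi_{\{t>a\}}$ is a weak supersolution.
\item If $v\in V$, or if $v$ vanishes for small $t$, then
\[
\Lambda_h(v;\vp):=\iint\big(\A(\nabla v)_h\cdot\nabla\vp
+\vp\,\pt v_h\big)\ge0
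\]
whenever $0\le\vp\in V$ vanishes outside a cylinder $G\times(0,T')$ with
$G\Subset\Om$ and $T'<T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\le\vp\in C_0^\infty(\Om\times(-\infty,T))$, and let $\eta(t)$ be
smooth, non-decreasing and zero near $(-\infty,a]$. Testing with $\eta\vp$
gives
\[
\iint\eta\,\big(\A(\nabla v)\cdot\nabla\vp-v\,\pt\vp\big)
\ge\iint v\vp\eta'\ge0 .
\]
Let $\eta$ increase to $\chi_{\{t>a\}}$. Then $v\chi_{\{t>a\}}$, extended
by zero, is seen to be a weak supersolution in $\Om\times(-\infty,T)$. If
$v\in V$, we may also take $a=0$. So in case (ii) all the translates
$v(x,t-s)$, $s>0$, of the zero extension satisfy \eqref{eq:super}.
Integrating against $h^{-1}e^{-s/h}\,ds$ and then by parts in $t$, we get
(ii) for $\vp\in C_0^\infty(\Om_T)$. The general case follows by density.
\end{proof}

The next lemma is known, see \cite{LM}, \cite{KKP} and \cite{KLP}. We
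deduce it by using one inequality twice. The second use is the truncation
argument of Boccardo and Murat \cite{BM}.

\begin{lem}\label{lem:compact}
Let $u^j$ be weak supersolutions, bounded in $V$, with $0\le u^j\le L$.
Then there is a weak supersolution $u\in V$ such that, for a subsequence,
$u^j\to u$ and $\nabla u^j\to\nabla u$ in $L^r(\Om_T)$ for all $1\le r<p$.
\end{lem}

\begin{proof}
Fix $\zeta\in C_0^\infty(\Om_T)$ with $0\le\zeta\le1$. The constants $C$
may depend on $\zeta$, but not on $i,j,h,k$. Integration by parts in $t$
shows that $\Lambda_h(u^j;\zeta)\le C$. If $f\in V$ and $|f|\le k$, then
Lemma~\ref{lem:average} with $\vp=\zeta(k\pm f)$ gives
\begin{equation}\label{eq:mass}
|\Lambda_h(u^j;\zeta f)|\le k\,\Lambda_h(u^j;\zeta)\le Ck .
\end{equation}

First take $f=u^j-u^j_h=h\,\pt u^j_h$ and $k=L$. The gradient term in
\eqref{eq:mass} is bounded, so
\[
\iint\zeta\,|u^j-u^j_h|^2\le Ch .
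\]
For fixed $h$, the sequence $\zeta u^j_h$ is bounded in
$W^{1,p}_0(\Om_T)$, hence precompact in $L^2(\Om_T)$ by Rellich's theorem.
Therefore $\zeta u^j$ is precompact. So is $u^j$, because
$\|1-\zeta\|_{L^2}$ can be made arbitrarily small. We pass to a subsequence
that converges in $L^2(\Om_T)$ and weakly in $V$ to some $u$.

Next put $d=u^i-u^j$ and $F=\A(\nabla u^i)-\A(\nabla u^j)$. Let
$\beta(s)=\max\{-k,\min\{s,k\}\}$ and $B(s)=\int_0^s\beta$. Apply
\eqref{eq:mass} with $f=\beta(d_h)$ to $u^i$ and $u^j$ and subtract. Since
$|B(d_h)|\le kL$,
\[
\iint\zeta F_h\cdot\nabla\beta(d_h)
\le Ck+\iint\big(B(d_h)\,\pt\zeta-\beta(d_h)F_h\cdot\nabla\zeta\big)\le Ck.
\]
As $h\to0$, we have $F_h\to F$ in $L^q$ and $\beta(d_h)\to\beta(d)$ weakly
in $V$. By \eqref{eq:monotone},
$\iint_{\{|d|<k\}}\zeta|\nabla d|^p\le Ck$, and H\"older's inequality
yields
\[
\iint|\nabla d|\le Ck^{1/p}
+\|d\|_V\Big(\big|\{|d|\ge k\}\big|^{1/q}+\|1-\zeta\|_{L^q}\Big).
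\]
Let $i,j\to\infty$, then $k\to0$, and then $\zeta\to1$. Thus the gradients
converge in $L^1(\Om_T)$. The bounds in $L^p$ now give the asserted
convergence for all $r<p$. Taking $r=p-1$, we can pass to the limit in
\eqref{eq:super}.
\end{proof}

\section{Mollified obstacles}

Let $\psi$ satisfy \eqref{eq:assumption}. Fix an open set $D\Subset\Om$
and $\tau\in(0,T)$ with $\spt\psi\subset D\times(\tau,T)$. The function
$\psi_\eps\in V$ has a bounded time derivative, and
$0\le\psi_\eps\le L\chi_{D\times(\tau,T)}$.

\begin{defi}
A function $\phi\in V$ is \emph{admissible} if $\phi\ge\psi_\eps$,
$\pt\phi\in L^q(\Om_T)$ and $\phi(\cdot,0)=0$. The \emph{variational
solution} with the obstacle $\psi_\eps$ is the function $u^\eps\in V$,
$u^\eps\ge\psi_\eps$, such that
\begin{equation}\label{eq:vi}
\iint\big(\A(\nabla u^\eps)\cdot\nabla(\phi-u^\eps)
+(\phi-u^\eps)\,\pt\phi\big)\ge0
\end{equation}
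for all admissible $\phi$.
\end{defi}

For existence and uniqueness we refer, as \cite{LP} does, to
\cite[Theorem~6.1]{BDM}. The test functions are not required to be
continuous, since $\psi_\eps$ need not be. One often asks in addition that
$u^\eps\in C([0,T];L^2(\Om))$ and puts
$\frac12\int_\Om|\phi-u^\eps|^2(x,T)\,dx$ on the right of \eqref{eq:vi}. We
use only the weaker requirements above, so this formulation is covered too.

\begin{lem}\label{lem:vi}
The function $u=u^\eps$ is a weak supersolution. Moreover, if $W\in V$,
$W\ge\psi_\eps$ and $\pt W\in L^q(\Om_T)$, then
\begin{equation}\label{eq:excess}
\iint\big(\A(\nabla u)\cdot\nabla(u-W)_++(u-W)_+\,\pt W\big)\le0 .
\end{equation}
\end{lem}

\begin{proof}
We use a standard regularization that respects the obstacle. Put
$y=u-\psi_\eps\ge0$ and $U=\psi_\eps+y_h$. Then $U$ is admissible, and
$U\to u$ in $V$ as $h\to0$. Since $U-u=-h\,\pt y_h$,
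\[
(U-u)\,\pt U\le(U-u)\,\pt\psi_\eps ,
\]
and the right-hand side tends to zero in $L^1(\Om_T)$.

For $\phi=U+\vp$, where $0\le\vp\in C_0^\infty(\Om_T)$, we have
\[
\iint(\phi-u)\,\pt\phi=\iint(U-u)\,\pt U-\iint u\,\pt\vp .
\]
Letting $h\to0$ in \eqref{eq:vi}, we obtain \eqref{eq:super} for $u$.

Also $\phi=\min\{U,W\}$ is admissible. Considering the sets $\{U\le W\}$
and $\{U>W\}$ separately, we find
\[
(\phi-u)\,\pt\phi\le|U-u|\big(|\pt\psi_\eps|+|\pt W|\big)-(U-W)_+\,\pt W .
\]
Since $\phi-u\to-(u-W)_+$ in $V$, letting $h\to0$ in \eqref{eq:vi} gives
\eqref{eq:excess}.
\end{proof}

Our barrier is the stationary capacitary potential $b=b(x)$, which
minimizes $\int_\Om|\nabla b|^p\,dx$ among the functions in
$W^{1,p}_0(\Om)$ with $b\ge L$ in $D$. It satisfies $0\le b\le L$ and
\begin{equation}\label{eq:b}
\int_\Om\A(\nabla b)\cdot\nabla\vp\,dx\ge0
\quad\text{for all }0\le\vp\in W^{1,p}_0(\Om).
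\end{equation}
It is $p$-harmonic in $\Om\setminus\overline D$, so $b(x)\to0$ as
$x\to\partial\Om$ by the regularity of $\Om$.

\begin{cor}\label{cor:bounds}
We have $0\le u^\eps\le b$ and $\|u^\eps\|_V\le C(p,L,D,\Om_T)$.
\end{cor}

\begin{proof}
Take $W=b$ in \eqref{eq:excess} and subtract \eqref{eq:b} with
$\vp=(u^\eps-b)_+$, integrated in time. By \eqref{eq:monotone},
$\|(u^\eps-b)_+\|_V=0$. Next take $\phi=\min\{t/\tau,1\}\,b$ in
\eqref{eq:vi}. Since $u^\eps\pt\phi\ge0$, we get
\[
\|u^\eps\|_V^p\le\|u^\eps\|_V^{p-1}\|b\|_V+\tfrac12L^2|\Om| .\qedhere
\]
\end{proof}

\section{Irregular obstacles}

We come to the comparison estimate. The supersolution $v$ in it need not
be bounded, and its gradient need not be globally summable.

\begin{lem}\label{lem:key}
Suppose that $u^\eps\to u$ in $L^1(\Om_T)$ along a sequence $\eps\to0$.
Then $u\le v$ for every weak supersolution $v\ge\psi$.
\end{lem}

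\begin{proof}
By Lemma~\ref{lem:average}(i), we may replace $v$ by the smaller
supersolution $v\chi_{\{t>\tau\}}\ge\psi$. Fix $\delta>0$ and let
$\omega(t)=\delta/(T-t)$, the usual auxiliary function of parabolic
comparison arguments. Choose an open set $G$ and a time $T'\in(0,T)$ with
\[
\{b\ge\delta/T\}\Subset G\Subset\Om,\qquad\omega(T')\ge L ,
\]
and put $Q=G\times(0,T')$. Then $v,\nabla v\in L^p(Q)$. Moreover,
$b\le\omega$ outside $Q$ and near its lateral boundary, so that the
function
\[
W=\min\{b,\ v_\eps+\omega\}
\]
equals $b$ there. Hence $W\in V$ and $\pt W\in L^q(\Om_T)$. Also
$W\ge\psi_\eps$, because $v_\eps\ge\psi_\eps$. Since $u^\eps\le b$,
\[
g:=(u^\eps-W)_+=(u^\eps-v_\eps-\omega)_+ ,
\]
and $g\in V$ vanishes outside $Q$. Where $g>0$ we have
$\pt W=\pt v_\eps+\omega'$ and $\nabla g=\nabla u^\eps-\nabla v_\eps$;
elsewhere $\nabla g=0$.

Subtract the inequality $\Lambda_\eps(v;g)\ge0$ of
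Lemma~\ref{lem:average}(ii) from \eqref{eq:excess}. The terms containing
$\pt v_\eps$ cancel. Using \eqref{eq:monotone} in the second line, we get
\[
\begin{split}
\frac{\delta}{T^2}\iint g\le\iint g\,\omega'
&\le\iint_Q\big(\A(\nabla v)_\eps-\A(\nabla u^\eps)\big)\cdot\nabla g\\
&\le\iint_Q\big(\A(\nabla v)_\eps-\A(\nabla v_\eps)\big)\cdot\nabla g .
\end{split}
\]
Both $\A(\nabla v)_\eps$ and $\A(\nabla v_\eps)$ tend to $\A(\nabla v)$ in
$L^q(Q)$, while $\nabla g$ stays bounded in $L^p(Q)$ by
Corollary~\ref{cor:bounds}. Thus $\iint g\to0$, and $u\le v+\omega$ in $Q$.
Outside $Q$ the same is true because $u\le b\le\omega$. Now let
$\delta\to0$.
\end{proof}

The theorem of Lindqvist and Parviainen follows.

\begin{theo}\label{thm:main}
Assume \eqref{eq:assumption}. The least solution $w^*$ belongs to
$\mathcal S_\psi\cap V$, and the variational solutions $u^\eps$ with the
obstacles $\psi_\eps$ satisfy
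\[
u^\eps\to w^*,\quad\nabla u^\eps\to\nabla w^*
\quad\text{in }L^r(\Om_T),\ 1\le r<p,
\]
as $\eps\to0$. In particular, every sequence $\eps\to0$ has a subsequence
along which
\[
u^\eps\to w^*,\quad\nabla u^\eps\to\nabla w^*\quad\text{a.e.\ in }\Om_T .
\]
\end{theo}

\begin{proof}
Take any sequence $\eps\to0$. By Lemma~\ref{lem:vi} and
Corollary~\ref{cor:bounds}, Lemma~\ref{lem:compact} applies. So a
subsequence converges, with its gradients, in every $L^r(\Om_T)$, $r<p$, to
a bounded weak supersolution $u\in V$. From $u^\eps\ge\psi_\eps$ we get
$u\ge\psi$. By Theorem~\ref{thm:kuusi}, $u^*=u$ almost everywhere. Hence
$(u^*)^*=u^*$ and $u^*\in\mathcal S_\psi$.

If $v\in\mathcal S_\psi$, then $u\le v$ almost everywhere by
Lemma~\ref{lem:key}, and so $u^*\le v^*=v$ everywhere. Thus $u^*$ is the
smallest member of $\mathcal S_\psi$, that is, $u^*=w=w^*$. As the limit
does not depend on the sequence, the whole family converges.
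\end{proof}

\section{Special cases}\label{sec:special}

First, suppose that $\psi$ is merely \emph{measurable}, with
$\spt\psi\Subset\Om_T$ and $0\le\psi\le L$. This variant is stated at the
end of Section~4 in \cite{LP}. The approximating obstacles are now
$\kappa^\sigma*\psi_\eps$, where $\kappa^\sigma\ge0$ is an even Friedrichs
mollifier in $x$. For small $\sigma$, the functions $\kappa^\sigma*\psi$
satisfy \eqref{eq:assumption} with the same $L$, $D$ and $\tau$, so
Corollary~\ref{cor:bounds} is uniform in $\sigma$. In the proof of
Lemma~\ref{lem:key}, replace $v_\eps$ and $\A(\nabla v)_\eps$ in $Q$ by
their convolutions with $\kappa^\sigma$, keep $W=b$ outside $Q$, and use
$\Lambda_\eps(v;\kappa^\sigma*g)\ge0$. The rest is unchanged, and
Theorem~\ref{thm:main} holds as $(\eps,\sigma)\to(0,0)$.

Second, we consider obstacles built on small dense sets of instants. They
give a \textsf{counterexample} showing that the subsequence cannot be left
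out of Theorem~\ref{thm:main}.

\begin{prop}
Let $Q\Subset\Om_T$ be a cylinder. There are an obstacle $\psi$ satisfying
\eqref{eq:assumption} and a sequence $\eps_k\to0$ such that
$\nabla u^{\eps_k}$ diverges at almost every point of $Q$.
\end{prop}

\begin{proof}
Fix $\zeta\in C_0^\infty(\Om_T)$ with $0\le\zeta\le1$ and $\zeta=1$ in $Q$.
All the obstacles $\psi$ below belong to $V$ and satisfy
$0\le\psi\le\zeta$. We write $u^\eps[\psi]$ to show the dependence on
$\psi$.

\emph{Step 1: travelling waves.} Let $\gamma=(p-1)/(p-2)$,
$c=\gamma^{p-1}$ and $f(s)=\min\{s_+^\gamma,1\}$. Then
$cf-(f')^{p-1}=c\chi_{\{s>1\}}$ is non-decreasing. Therefore the Lipschitz
functions
\[
1-2\lambda+\lambda f\Big(\frac{x_1}{\lambda}+\frac{ct}{\lambda^2}
+\frac i2\Big),\qquad\lambda=2^{-m},\quad m\ge1,\quad |i|\le N_m,
\]
are weak supersolutions, with values in $[1-2\lambda,1-\lambda]$. Here
$m$, $i$ and $N_m$ are integers, and
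$N_m/2>1+\sup_{\Om_T}|x_1/\lambda+ct/\lambda^2|$. Listed in the
lexicographic order of $(m,i)$, they form a sequence
$0\le z^1\le z^2\le\dots\le1$. Given a point and $m$, some $i$ puts the
argument of $f$ in $[\frac12,1)$, and then the gradient has length at least
$f'(\frac12)>0$. For $i=N_m$ the gradient is zero. Thus $\nabla z^k$
diverges almost everywhere.

\emph{Step 2: for fixed $\eps$, the map $\psi\mapsto u^\eps[\psi]$ is
continuous in $V$.} Let $u=u^\eps[\psi]$ and
$\tilde u=u^\eps[\tilde\psi]$. Put $y=u-\psi_\eps$,
$\tilde y=\tilde u-\tilde\psi_\eps$ and $Y=(y+\tilde y)/2$. Test the two
inequalities \eqref{eq:vi} with $\psi_\eps+Y_h$ and $\tilde\psi_\eps+Y_h$,
respectively, and add them. Dropping the term $2(Y_h-Y)\pt Y_h\le0$ and
letting $h\to0$, we obtain
\[
\iint\Big(\big(\A(\nabla u)-\A(\nabla\tilde u)\big)\cdot\nabla(y-\tilde y)
+(y-\tilde y)\,\pt(\psi-\tilde\psi)_\eps\Big)\le0 .
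\]
Since $|y-\tilde y|\le1$, inequality \eqref{eq:monotone},
Corollary~\ref{cor:bounds} and Poincar\'e's inequality give
$\|u-\tilde u\|_V^p\le C(\eps)\|\psi-\tilde\psi\|_V$.

\emph{Step 3: dense sets of instants.} Given dense open sets
$E_k\subset(0,T)$, define $\psi^0=0$ and
\[
\psi^k=\psi^{k-1}+(\zeta z^k-\psi^{k-1})\chi_{E_k}(t).
\]
Then $0\le\psi^k\le\zeta z^k$. We claim that the least solution $v$ with
the obstacle $\psi^k$ equals $z^k$ in $Q$. Since
$z^k\in\mathcal S_{\psi^k}$, we have $v\le z^k$. Conversely, let
$0\le\vp\in C_0^\infty(\Om)$. By \eqref{eq:super}, the distributional
derivative of
\[
t\mapsto\int_\Om(v-\zeta z^k)\vp\,dx
\]
is bounded from below by an integrable function. So this function of $t$
has a representative that is the sum of a monotone and a continuous
function. It is non-negative almost everywhere in the dense open set
$E_k$, hence at all its points of continuity, and hence almost everywhere.
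As $\vp$ is arbitrary, $v\ge\zeta z^k$. This proves the claim.

\emph{Step 4: the choice of $E_k$ and $\eps_k$.} Start with $\rho_0=1$. At
stage $k$, take $E_k$ of so small a measure that
$\|\psi^k-\psi^{k-1}\|_V\le\rho_{k-1}/2$. By Theorem~\ref{thm:main} and
Step~3, there is $\eps_k<1/k$ such that
\begin{equation}\label{eq:close}
\iint_Q\big|\nabla u^{\eps_k}[\psi]-\nabla z^k\big|<2^{-k}
\end{equation}
for $\psi=\psi^k$. By Step~2, we can choose $0<\rho_k\le\rho_{k-1}/2$ so
that \eqref{eq:close} holds whenever $\|\psi-\psi^k\|_V\le\rho_k$.

The $\psi^k$ converge in $V$ to an obstacle $\psi$ with
$0\le\psi\le\zeta$ and $\|\psi-\psi^k\|_V\le\rho_k$ for all $k$. Summing
\eqref{eq:close} over $k$ shows that
$\nabla u^{\eps_k}[\psi]-\nabla z^k\to0$ almost everywhere in $Q$. By
Step~1, the proposition follows.
\end{proof}

\end{document}
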